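\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Proximity of Information Across Models of Knowledge:\\ A Short Proof with Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two information structures can be compared through their partitions, as in \citet{MS96}, or through their common priors, as in \citet{KM98}. The main theorem of \citet{K25} says that, once types are suitably labeled, each of the two distances is at most a constant times the other. We give a short proof based on a single formula for total variation distance. It yields the constant $2$ in both directions, for any number $N$ of players, and this constant is best possible. In one direction it improves the stated constant $N+1$. In the other it corrects the stated constant $1$, to which we give a counterexample.
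\end{abstract}

\section{Introduction}

When are two information structures interchangeable for the purpose of predicting equilibrium payoffs? The Email Game of \citet{R89} shows that agreement up to a high finite order of knowledge is not enough. \citet{MS96} and \citet{KM98} give answers in terms of the common $p$-belief of \citet{MS89}. The first paper varies the players' partitions under a fixed prior. The second varies the prior on a fixed space of states and types (see also \citealp{R05}).

Kajii and Morris conjectured that the two answers agree when types are labeled appropriately. \citet{K25}, following an earlier working paper \citep{K19}, makes the conjecture quantitative. For small distances, his Theorem 1 asserts that a suitable labeling gives $d^{KM}\le d^{MS}$, and that every labeling gives $d^{MS}\le (N+1)d^{KM}$. The argument runs through eight lemmas.

The first of these inequalities is false, so the theorem cannot be proved exactly as stated. We prove that a suitable labeling gives $d^{KM}\le 2d^{MS}$ and that every labeling gives $d^{MS}\le 2d^{KM}$. Neither constant can be lowered, and the conjecture follows as before. The proof rests on one observation: the distance between a type's two conditional beliefs can be computed exactly from the event on which the two labelings agree.

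\section{Setting}

We use the model of \citet{K25}. There are $N\ge2$ players and a probability space $(S,\Sigma,P)$ with $S$ infinite, possibly uncountable.

\subsection{The MS Topology}

Let $\mathcal P$ be the set of partitions of $S$ into events of positive probability, called \textbf{cells}. Such partitions are countable. For a profile $\Pi\in\mathcal P^N$, let $\Pi_i(s)$ be player $i$'s cell containing $s$, and put
\[
B^p_\Pi(E):=\{s: P(E\mid\Pi_i(s))\ge p\text{ for all }i\},\qquad
K^\epsilon_\Pi(E):=\bigcap_{m\ge0}(B^{1-\epsilon}_\Pi)^m(E).
\]
Thus $K^\epsilon_\Pi(E)$ is the event that $E$ occurs and is common $(1-\epsilon)$-belief. It grows with $E$ and with $\epsilon$. An event $H$ is \textbf{$p$-evident} if $H\subseteq B^p_\Pi(H)$. By induction on $m$, every $(1-\epsilon)$-evident subset of $E$ lies in $K^\epsilon_\Pi(E)$.

Given two profiles $\Pi$ and $\Pi'$, let $I(\epsilon)$ be the set of states $s$ such that
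\begin{equation}\label{eq:I}
P(\Pi_i(s)\cap\Pi'_i(s))\ge(1-\epsilon)\max\{P(\Pi_i(s)),P(\Pi'_i(s))\}\quad\text{for all }i.
\end{equation}
The MS topology is generated by $d^{MS}(\Pi,\Pi'):=\max\{d_1^{MS}(\Pi,\Pi'),d_1^{MS}(\Pi',\Pi)\}$, where
\[
d_1^{MS}(\Pi,\Pi'):=\inf\{\epsilon>0: P(K^\epsilon_{\Pi'}(I(\epsilon)))\ge1-\epsilon\}.
\]

\subsection{The KM Topology}

Let $T=T_1\times\dots\times T_N$, with each $T_i$ countably infinite. A \textbf{$\Pi$-labeling} is a map $\tau:S\to T$ such that the nonempty level sets of $\tau_i$ are exactly the cells of $\Pi_i$. A prior $\mu\in\Delta(S\times T)$ is \textbf{$\Pi$-consistent} if it is the law of $(s,\tau(s))$ under $P$ for some $\Pi$-labeling $\tau$.

For an event $E\subseteq S\times T$, let $B^p_\mu(E)$ be the set of $(s,t)$ such that, for each $i$, either $\mu(t_i)=0$ or $\mu(E\mid t_i)\ge p$. Define $K^\epsilon_\mu$ from $B^{1-\epsilon}_\mu$ as above. Write $\|\nu-\nu'\|:=\sup_E|\nu(E)-\nu'(E)|$, where $E$ ranges over all events. Given priors $\mu$ and $\mu'$, let $A(\epsilon)$ be the set of $(s,t)$ such that
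\[
\mu(t_i)>0,\quad \mu'(t_i)>0,\quad\text{and}\quad\|\mu(\cdot\mid t_i)-\mu'(\cdot\mid t_i)\|\le\epsilon\quad\text{for all }i.
\]
The KM topology is generated by $d^{KM}(\mu,\mu'):=\max\{\|\mu-\mu'\|,\rho_1(\mu,\mu'),\rho_1(\mu',\mu)\}$, where
\[
\rho_1(\mu,\mu'):=\inf\{\epsilon>0:\mu'(K^\epsilon_{\mu'}(A(\epsilon)))\ge1-\epsilon\}.
\]
Both distances are at most $1$, and the inequality inside each infimum holds for every $\epsilon$ above that infimum.

\subsection{The Earlier Comparison Result}\label{sec:earlier}

Fix $\Pi$ and $\gamma\in(0,1/2)$. Theorem 1 of \citet{K25} makes the following assertions for $\epsilon\in(0,\gamma]$. Part 1 says that one can assign a consistent prior to every profile so that, between $\Pi$ and any $\Pi'$, (a) $d^{MS}\le\epsilon$ implies $d^{KM}\le\epsilon$, and (b) $d^{KM}\le\epsilon$ implies $d^{MS}\le(N+1)\epsilon$. Part 2 says that (b) holds for any consistent priors.

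\citet{KM98} compare measures on all events, as we do. \citet{K25} writes the suprema over rectangles and treats this as equivalent to using all events. The two versions have different numerical values, so we cover both. Let $d^{KM}_\square\le d^{KM}$ be the distance obtained by using only rectangles. Appendix \ref{app:rect} shows that $d^{MS}\le5d^{KM}_\square$. With rectangles, the constant $N+1$ is therefore valid for $N\ge4$, and we show that it fails for $N=2,3$.

\section{Main Result}

Theorem \ref{thm} is numbered to match the assertions above. It needs no parameter $\gamma$.

\begin{theorem}\label{thm}
Let $\Pi\in\mathcal P^N$.
\begin{enumerate}
\item There is a map $f_\Pi:\mathcal P^N\to\Delta(S\times T)$ such that, for each $\Pi'\in\mathcal P^N$, the prior $f_\Pi(\Pi')$ is $\Pi'$-consistent and
\begin{enumerate}
\item $d^{KM}(f_\Pi(\Pi),f_\Pi(\Pi'))\le2\,d^{MS}(\Pi,\Pi')$,
\item $d^{MS}(\Pi,\Pi')\le2\,d^{KM}(f_\Pi(\Pi),f_\Pi(\Pi'))$.
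\end{enumerate}
\item If $\mu$ is $\Pi$-consistent and $\mu'$ is $\Pi'$-consistent, then $d^{MS}(\Pi,\Pi')\le2\,d^{KM}(\mu,\mu')$.
\end{enumerate}
\end{theorem}

Parts 1(a) and 2 are the two directions of the Kajii--Morris conjecture. In terms of sequences, they read as follows.

\begin{corollary}
$d^{MS}(\Pi,\Pi^n)\to0$ if and only if $d^{KM}(\mu,\mu^n)\to0$ for some $\Pi$-consistent $\mu$ and some $\Pi^n$-consistent $\mu^n$. One may take $\mu=f_\Pi(\Pi)$ and $\mu^n=f_\Pi(\Pi^n)$.
\end{corollary}

Since $2<N+1$, parts 1(b) and 2 strengthen the earlier assertions. Part 1(a) has a larger constant than the one asserted, and Example \ref{ex:one} in Appendix \ref{app:sharp} shows that this is unavoidable. For every $N\ge2$ and $x\in(0,1/4)$, it gives two profiles with
\[
d^{MS}\le x+2x^2\qquad\text{and}\qquad d^{KM}\ge d^{KM}_\square\ge2x\quad\text{under every labeling}.
\]
Example \ref{ex:two} shows that the constant in part 2 is also best possible.

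\section{Proof of Main Result}

Section \ref{sec:construct} defines $f_\Pi$, and Section \ref{sec:formula} expresses the KM distance in terms of events in $S$. The two inequalities are proved in Sections \ref{sec:forward} and \ref{sec:converse}.

Three ingredients are adapted from \citet{K25}: the matching of cells, the transfer of beliefs between the two models (his Lemmas 1, 3 and 5), and the induction on belief levels (his Lemma 7). We prove each in the form we need. The simplification comes from Lemma \ref{lem:tv}, an instance of the classical fact that total variation distance is one minus the overlap of two measures (see, e.g., \citealp{L92}).

\subsection{Construction of $f_\Pi$ and the Common Support Condition}\label{sec:construct}

Fix a $\Pi$-labeling $\tau$ that leaves infinitely many labels unused in each $T_i$. Given $\Pi'$, call $\pi\in\Pi_i$ and $\pi'\in\Pi'_i$ \textbf{partners} if $P(\pi\cap\pi')>\frac12\max\{P(\pi),P(\pi')\}$. A cell has at most one partner, because two disjoint sets cannot each fill more than half of it. Give each cell of $\Pi'_i$ the label of its partner if it has one, and give the remaining cells distinct unused labels. This defines a $\Pi'$-labeling $\tau'$, equal to $\tau$ when $\Pi'=\Pi$. Let $f_\Pi(\Pi')$ be the law of $(s,\tau'(s))$. By \eqref{eq:I},
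\begin{equation}\label{eq:csc}
\tau=\tau'\text{ on }I(\epsilon)\quad\text{for every }\epsilon<1/2.
\end{equation}
This is Kambhampati's common support condition.

\subsection{The KM Distance on the State Space}\label{sec:formula}

Now let $\tau$ and $\tau'$ be any labelings of $\Pi$ and $\Pi'$, with priors $\mu$ and $\mu'$. Put
\[
G:=\{s:\tau(s)=\tau'(s)\},\qquad J(\epsilon):=\{s:(s,\tau'(s))\in A(\epsilon)\}.
\]
The following two lemmas are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:pull}
$\mu'(K^\epsilon_{\mu'}(A(\epsilon)))=P(K^\epsilon_{\Pi'}(J(\epsilon)))$.
\end{lemma}

\begin{lemma}\label{lem:tv}
Let $U,V\subseteq S$ have positive probability. If $\nu$ is the law of $(s,\tau(s))$ given $U$ and $\nu'$ is the law of $(s,\tau'(s))$ given $V$, then
\[
\|\nu-\nu'\|=1-\frac{P(U\cap V\cap G)}{\max\{P(U),P(V)\}}.
\]
\end{lemma}

Taking $U=V=S$ gives $\|\mu-\mu'\|=1-P(G)$. Next take $V=\Pi'_i(s)$ and $U=U_i(s):=\tau_i^{-1}(\tau'_i(s))$, the cell of $\Pi_i$ with the same label. Then $U\cap G=V\cap G$. Hence, for $\epsilon<1$, we have $s\in J(\epsilon)$ if and only if
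\begin{equation}\label{eq:J}
P(G\cap\Pi'_i(s))\ge(1-\epsilon)\max\{P(U_i(s)),P(\Pi'_i(s))\}\quad\text{for all }i.
\end{equation}
(If some $U_i(s)$ is empty, then $s\notin J(\epsilon)$ and \eqref{eq:J} fails.) By Lemma \ref{lem:pull}, it remains to compare \eqref{eq:I} with \eqref{eq:J}. In the next two subsections, $B^p$ and $K^\epsilon$ refer to $\Pi'$.

\subsection{Proof of Theorem \ref{thm}: part 1(a)}\label{sec:forward}

Use the labelings of Section \ref{sec:construct}. Since $d^{KM}\le1$, it suffices to show that $d^{MS}<\epsilon<1/2$ implies $d^{KM}\le2\epsilon$. Write $I=I(\epsilon)$. By \eqref{eq:csc}, $I\subseteq G$, so $\|\mu-\mu'\|\le1-P(I)\le\epsilon$.

We claim that $B^{1-\epsilon}(I)\subseteq J(2\epsilon)$. Let $s\in B^{1-\epsilon}(I)$, fix $i$, and put $V=\Pi'_i(s)$. The cell $V$ contains a state $r\in I\subseteq G$, so $U_i(s)=\Pi_i(r)$. Using $s\in B^{1-\epsilon}(I)$ and then \eqref{eq:I} at $r$, we get
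\[
P(G\cap V)\ge P(I\cap V)\ge(1-\epsilon)P(V)\ge(1-\epsilon)^2\max\{P(U_i(s)),P(V)\}.
\]
As $(1-\epsilon)^2\ge1-2\epsilon$, the claim follows from \eqref{eq:J}. Therefore
\[
K^\epsilon(I)\subseteq K^\epsilon(B^{1-\epsilon}(I))\subseteq K^{2\epsilon}(J(2\epsilon)).
\]
The set on the left has probability at least $1-\epsilon$, so $\rho_1(\mu,\mu')\le2\epsilon$ by Lemma \ref{lem:pull}. The only property of the labelings we used is \eqref{eq:csc}, which is symmetric in the two profiles. Thus $\rho_1(\mu',\mu)\le2\epsilon$ as well. \qed

\subsection{Proof of Theorem \ref{thm}: parts 1(b) and 2}\label{sec:converse}

Part 1(b) is a special case of part 2, so let the labelings be arbitrary. Since $d^{MS}\le1$, it suffices to show that $d^{KM}<\epsilon<1/2$ implies $d^{MS}\le2\epsilon$. Write $J=J(\epsilon)$. Condition \eqref{eq:J} has three consequences.
\begin{enumerate}
\item[(i)] $J\cap G\subseteq I(\epsilon)$. Indeed, $s\in G$ gives $U_i(s)=\Pi_i(s)$ and $G\cap\Pi'_i(s)\subseteq\Pi_i(s)\cap\Pi'_i(s)$.
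\item[(ii)] $J\subseteq B^{1-\epsilon}(G)$, since the maximum in \eqref{eq:J} is at least $P(\Pi'_i(s))$.
\item[(iii)] $B^{1-\epsilon}(J)\subseteq J$. Indeed, player $i$'s condition depends only on the cell $\Pi'_i(s)$, so it holds whenever that cell meets $J$.
\end{enumerate}
Let $J_m:=(B^{1-\epsilon})^m(J)$. By (iii), every $J_m$ lies in $J$. By (ii) and the union bound,
\[
J_{m+1}\subseteq B^{1-\epsilon}(J_m)\cap B^{1-\epsilon}(G)\subseteq B^{1-2\epsilon}(J_m\cap G).
\]
Induction starting from (i) gives $J_m\cap G\subseteq(B^{1-2\epsilon})^m(I(\epsilon))$ for all $m\ge0$. Hence
\[
K^\epsilon(J)\cap G\subseteq K^{2\epsilon}(I(2\epsilon)).
\]
By Lemmas \ref{lem:pull} and \ref{lem:tv}, $K^\epsilon(J)$ and $G$ each have probability at least $1-\epsilon$. So $d_1^{MS}(\Pi,\Pi')\le2\epsilon$, and exchanging the two profiles completes the proof. \qed

\appendix

\section{Proofs of Lemmas}\label{app:lemmas}

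\subsection{Lemma \ref{lem:pull}}

Let $\phi(s)=(s,\tau'(s))$. The type $\tau'_i(s)$ has positive probability under $\mu'$, and $\mu'(E\mid\tau'_i(s))=P(\phi^{-1}(E)\mid\Pi'_i(s))$ for every event $E$. So $\phi^{-1}(B^p_{\mu'}(E))=B^p_{\Pi'}(\phi^{-1}(E))$. Iterating and intersecting gives $\phi^{-1}(K^\epsilon_{\mu'}(A(\epsilon)))=K^\epsilon_{\Pi'}(J(\epsilon))$. Now apply $P$. \qed

\subsection{Lemma \ref{lem:tv}}

By symmetry, assume $P(U)\ge P(V)$, and let $W=U\cap V\cap G$. For an event $E$, let $w$ be the probability of $\{s\in W:(s,\tau(s))\in E\}$. Since $\tau=\tau'$ on $W$,
\[
\nu(E)-\nu'(E)\le\frac{w+P(U\setminus W)}{P(U)}-\frac{w}{P(V)}\le P(U\setminus W\mid U).
\]
The same bound for the complement of $E$ gives $\|\nu-\nu'\|\le P(U\setminus W\mid U)$. For equality, take $E=\{(s,\tau(s)):s\in U\setminus W\}$. This is a countable union of measurable rectangles, with $\nu(E)=P(U\setminus W\mid U)$ and $\nu'(E)=0$. \qed

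\section{Sharpness of the Constants}\label{app:sharp}

The appendices from here on are not used in the proof of Theorem \ref{thm}. Our examples are described on finite state spaces. To make $S$ infinite, replace each state by a subinterval of $[0,1]$ of the corresponding length. Players $3,\dots,N$ have the same partitions as player 2.

\begin{exmp}[Part 1(a)]\label{ex:one}
Let $0<x<1/4$. There are two blocks, $X=\{a,b,c\}$ and $X'=\{a',b',c'\}$, and one further state $o$. Set
\[
P(a)=P(a')=x(1-2x),\quad P(b)=P(c)=P(b')=P(c')=x^2,\quad P(o)=1-2x.
\]
With bars separating cells, the partitions are
\begin{align*}
\Pi_1&:\ abc\mid a'b'\mid c'\mid o, & \Pi'_1&:\ ab\mid c\mid a'b'c'\mid o,\\
\Pi_2&:\ abc\mid a'c'\mid b'\mid o, & \Pi'_2&:\ ac\mid b\mid a'b'c'\mid o.
\end{align*}

Put $\epsilon=x+2x^2$. Then $\{a,a',o\}\subseteq I(x)\subseteq I(\epsilon)$. The event $\{a,o\}$ has probability $1-\epsilon$. It is $(1-\epsilon)$-evident under $\Pi'$, because $P(a\mid ab)=P(a\mid ac)=1-\frac{x}{1-x}\ge1-\epsilon$. The event $\{a',o\}$ plays the same role under $\Pi$. So $d^{MS}\le x+2x^2$.

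Now take any labelings and any $\delta<2x$. We show that $(s,\tau'(s))\notin A(\delta)$ for every $s\ne o$, even if only rectangles are used. Let $t_1=\tau'_1(s)$, $V=\Pi'_1(s)$ and $U=\tau_1^{-1}(t_1)$. If $U$ is empty, then $\mu(t_1)=0$. If $U$ is a cell disjoint from $V$, then the two beliefs of $t_1$ differ by $1$ on $U\times T$. Otherwise $U=X$ or $V=X'$, and by symmetry we may take $U=X$.

On $X$, the labeling $\tau$ has a constant value $t$, whereas $\tau'$ takes three different values. So $E=\{r\in X:\tau'(r)\ne t\}$ contains at least two states, and
\[
\mu(E\times\{t\}\mid t_1)\ge2x>\delta,\qquad\mu'(E\times\{t\}\mid t_1)=0.
\]
It follows that $\mu'(A(\delta))\le P(o)<1-\delta$. Thus $d^{KM}\ge d^{KM}_\square\ge2x$. Letting $x\to0$ rules out every constant below $2$, for every $\gamma$.
\end{exmp}

\begin{remark}
The example also contradicts Lemma 2 of \citet{K25}, according to which $a\in I(x)$ would imply $(a,\tau'(a))\in A(x)$. The proof of that lemma evaluates both beliefs about a rectangle $E\times F$ on the event $E\cap(\tau')^{-1}(F)$. Under $\mu$, the relevant event is $E\cap\tau^{-1}(F)$, and the two differ when an opponent's label changes.
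\end{remark}

\begin{exmp}[Part 2]\label{ex:two}
Let $0<x<1/4$. Give every player the partitions $\Pi_i:uv\mid u'v'\mid ab$ and $\Pi'_i:uv'\mid u'v\mid a\mid b$, where
\[
P(u)=P(u')=\tfrac{(1-x)^2}{2},\quad P(v)=P(v')=\tfrac{x(1-x)}{2},\quad P(a)=x(1-2x),\quad P(b)=2x^2.
\]
The labelings of Section \ref{sec:construct} give $G=\{u,u',a\}$, so $\|\mu-\mu'\|=x+x^2$. The event $\{u,v,u',v'\}$ has probability $1-x$ and is a union of cells in both profiles. By \eqref{eq:J}, it lies in $J(x)$, and this remains true when the profiles are exchanged. So $d^{KM}\le x+x^2$.

For $\delta<2x$, we have $I(\delta)\subseteq\{u,u'\}$, an event of probability $(1-x)^2$. So $d^{MS}\ge2x-x^2$. Letting $x\to0$ rules out every constant below $2$.
\end{exmp}

\section{The Distance Defined by Rectangles}\label{app:rect}

A subscript $\square$ indicates that suprema are taken over rectangles only. Part 1(a) of Theorem \ref{thm} holds for $d^{KM}_\square$ because $d^{KM}_\square\le d^{KM}$. We show that parts 1(b) and 2 hold with the constant $5$.

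First, the measures in Lemma \ref{lem:tv} satisfy $\|\nu-\nu'\|\le4\|\nu-\nu'\|_\square$. This is the familiar random-cut argument for directed graphs. Assume $P(U)\ge P(V)$, and for $F\subseteq T$ let
\[
E_F=(U\cap\tau^{-1}(F))\setminus(V\cap(\tau')^{-1}(F)).
\]
Then $\nu(E_F\times F)=P(E_F\mid U)$ and $\nu'(E_F\times F)=0$. Place each element of $T$ in $F$ independently with probability $1/2$. Each state of $U\setminus(V\cap G)$ then lies in $E_F$ with probability at least $1/4$. Averaging over $F$ and applying Lemma \ref{lem:tv} gives the inequality.

Now suppose $d^{KM}_\square<\epsilon<1/5$, and let $J=J_\square(\epsilon)$. The inequality gives $P(G)\ge1-4\epsilon$ and $J\subseteq J(4\epsilon)$. So (i) and (ii) of Section \ref{sec:converse} hold with $4\epsilon$ on their right-hand sides. Statement (iii) and Lemma \ref{lem:pull} hold for the same reasons as before. The same induction gives $K^\epsilon(J)\cap G\subseteq K^{5\epsilon}(I(5\epsilon))$, and the left side has probability at least $1-5\epsilon$. By symmetry, $d^{MS}\le5d^{KM}_\square$.

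The last example shows that, with rectangles, the constant $N+1$ in part 2 fails for $N=2,3$.

\begin{exmp}
Let $0<x\le1/20$. In both profiles, player 1 has the cells $L$ and $R$, with the same labels, and $P(L)=1/4$. The other players share the labels $(\tau_2,\tau'_2)$. The table gives their conditional distribution. Here $j\ne l$ range over $\{1,\dots,6\}$, and each total is divided equally among the pairs in its column.
\[
\begin{array}{c|cccc}
(\tau_2,\tau'_2) & (j,j) & (j,l) & (0,0) & (7,0)\\ \hline
\text{given }L & 1-5x & 4x & x & 0\\
\text{given }R & 1-x & 0 & 0 & x
\end{array}
\]

By Lemma \ref{lem:tv}, the two beliefs of type $R$ are at distance $x$, and those of each type $j$ are at distance $x/(1-x)\le6x/5$. For type $L$, the gap on a rectangle $E\times F$ is at most the conditional probability that $\tau\in F$ and $\tau'\notin F$, or the reverse. At most $9$ of the $30$ pairs $(j,l)$ leave any set of labels, so this gap is at most $4x\cdot9/30=6x/5$. Averaging over $L$ and $R$ gives $\|\mu-\mu'\|_\square\le6x/5$. The events $\{1\le\tau_2\le6\}$ and $\{1\le\tau'_2\le6\}$ have probability $1-x$ and are $(1-x)$-evident under $\Pi$ and $\Pi'$, respectively. Hence $d^{KM}_\square\le6x/5$.

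For $\delta<5x$, the states with labels $(j,l)$ or $(0,0)$ lie outside $I(\delta)$, since their overlap ratios in \eqref{eq:I} are $x/(5-5x)$ and $1/4$. So $P(I(\delta)\mid L)<1-\delta$. Then $K^\delta_{\Pi'}(I(\delta))\subseteq R$, and $P(R)=3/4<1-\delta$. Therefore $d^{MS}\ge5x>4d^{KM}_\square$.
\end{exmp}

\begin{thebibliography}{9}

\bibitem[Kajii and Morris(1998)]{KM98}
Kajii, A. and S. Morris (1998). Payoff continuity in incomplete information games. \emph{Journal of Economic Theory} 82, 267--276.

\bibitem[Kambhampati(2019)]{K19}
Kambhampati, A. (2019). Payoff continuity in games of incomplete information: An equivalence result. Working paper, University of Pennsylvania.

\bibitem[Kambhampati(2025)]{K25}
Kambhampati, A. (2025). Payoff continuity in games of incomplete information across models of knowledge. arXiv:2512.03982.

\bibitem[Lindvall(1992)]{L92}
Lindvall, T. (1992). \emph{Lectures on the Coupling Method}. Wiley.

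\bibitem[Monderer and Samet(1989)]{MS89}
Monderer, D. and D. Samet (1989). Approximating common knowledge with common beliefs. \emph{Games and Economic Behavior} 1, 170--190.

\bibitem[Monderer and Samet(1996)]{MS96}
Monderer, D. and D. Samet (1996). Proximity of information in games with incomplete information. \emph{Mathematics of Operations Research} 21, 707--725.

\bibitem[Rothschild(2005)]{R05}
Rothschild, C. G. (2005). Payoff continuity in incomplete information games: A comment. \emph{Journal of Economic Theory} 120, 270--274.

\bibitem[Rubinstein(1989)]{R89}
Rubinstein, A. (1989). The electronic mail game: Strategic behavior under ``almost common knowledge.'' \emph{American Economic Review} 79, 385--391.

\end{thebibliography}

\end{document}
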